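\documentclass[11pt,leqno]{article}
\usepackage{fullpage,amssymb,amsmath}
\title{Classification of simple $n$-Lie superalgebras\\ of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\F{\mathbb{F}}
\def\O{\mathcal{O}}
\def\hO{\hat{\mathcal{O}}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\cE{\mathcal{E}}
\def\cV{\mathcal{V}}
\def\a{\mathfrak{a}}
\def\dd{\mathfrak{d}}
\def\p{\partial}
\def\0{\bar0}
\def\1{\bar1}
\def\dv{\operatorname{div}}
\def\ad{\operatorname{ad}}
\def\End{\operatorname{End}}
\def\Jac{\operatorname{Jac}}
\def\pf{\noindent{\bf Proof.} }
\def\qed{\hfill$\Box$\medskip}

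\begin{document}
\maketitle

\begin{abstract}
We classify simple $n$-Lie superalgebras, $n\geq3$, over a field of characteristic 0, with no assumption on dimension, grading or topology. The odd part is always zero. The list consists of the vector product algebras and of three series, attached to projective modules over differentially simple commutative algebras. This solves a problem of Cantarini and Kac.
\end{abstract}

\section*{Introduction}

An $n$-Lie algebra, as defined by Filippov \cite{F}, is a vector space with an anti-commutative $n$-ary bracket for which all operators $a\mapsto[a_1,\dots,a_{n-1},a]$ are derivations. For $n=2$ these are the Lie algebras, and the simple ones are far too many to be listed. For $n\geq3$ the picture is different. Over an algebraically closed field $K$ of characteristic 0, Ling \cite{L} showed that the only simple finite-dimensional one is the $(n+1)$-dimensional vector product algebra $O^n$.

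In \cite{CK2} Cantarini and Kac classified simple linearly compact $n$-Lie superalgebras, by means of the generalized Tits--Kantor--Koecher (TKK) construction of their paper \cite{CK1} on rigid superalgebras. No member of their list has a non-zero odd part. Besides $O^n$ it contains three algebras, where $\hO=K[[x_1,\dots,x_m]]$ and $\p_i=\p/\p x_i$:
\begin{align*}
S^n&=\hO/K, & m&=n, & [a_1,\dots,a_n]&=\Jac(a_1,\dots,a_n)=\det(\p_ia_j);\\
W^n&=\hO, & m&=n-1, & [a_1,\dots,a_n]&=\textstyle\sum_i(-1)^{i-1}a_i\Jac(a_1,\dots,\widehat{a_i},\dots,a_n);\\
SW^n&=\hO^{\oplus(n-1)}, & m&=1, & [a_1,\dots,a_n]&=\textstyle\sum_i(-1)^{n-i}\det(a_1,\dots,\widehat{a_i},\dots,a_n)\,\p_1a_i.
\end{align*}

Without a topology there are many more examples, since $\hO$ can be replaced by other commutative algebras with derivations \cite{D,Po}. These are collected in \cite[Appendix A]{CK2}. It is asked there whether any other infinite-dimensional simple $n$-Lie algebras or superalgebras exist and, in particular, whether one of them has a non-zero odd part. Recent papers deal with the known constructions: with their simplicity \cite{M}, their isomorphisms \cite{COT} and their embeddings \cite{CCOT}. Here we answer both questions. Our first result is

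\begin{theorem}\label{01}
If $n\geq3$, the odd part of any simple $n$-Lie superalgebra over a field of characteristic $0$ is zero.
\end{theorem}

To state the second one we need a definition. A {\em simple pair of rank $m$} consists of a unital commutative associative algebra $\O$ and a Lie algebra $T$ of derivations of $\O$, such that $T$ is a finitely generated projective $\O$-module of rank $m$, and $\O$ has no $T$-stable ideals other than $0$ and $\O$. Let $E$ be a finitely generated projective $\O$-module and let $\nabla:E\to T^*\otimes E$ be a connection, i.e., $\nabla(ga)=dg\otimes a+g\nabla a$. We consider three cases.

\smallskip\noindent
(S) Here $m=n$, $E$ has rank 1, $\nabla$ is flat, and $\nu:\Lambda^nT^*\otimes E^{\otimes(n-1)}\to\O$ is an isomorphism. Let
$$[a_1,\dots,a_n]=\nu(\nabla a_1\wedge\dots\wedge\nabla a_n)\in E,$$
and let $S(\O,T,E)$ be the quotient of $[E,\dots,E]$ by its intersection with $\ker\nabla$.

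\smallskip\noindent
(W) Here $m=n-1$, $E$ has rank 1, and $\nu:\Lambda^{n-1}T^*\otimes E^{\otimes(n-1)}\to\O$ is an isomorphism. Let $W(\O,T,E)=E$, with
$$[a_1,\dots,a_n]=\textstyle\sum_i(-1)^{i-1}\nu(\nabla a_1\wedge\dots\wedge\widehat{\nabla a_i}\wedge\dots\wedge\nabla a_n)\,a_i.$$

\noindent
(SW) Here $m=1$, $E$ has rank $n-1$, and $\nu:\Lambda^{n-1}E\to T$ is an isomorphism. Let $SW(\O,T,E)=E$, with
$$[a_1,\dots,a_n]=\textstyle\sum_i(-1)^{n-i}\nabla_{\nu(a_1\wedge\dots\wedge\widehat{a_i}\wedge\dots\wedge a_n)}\,a_i.$$

\noindent
The last two brackets do not depend on $\nabla$. We omit $\nu$ and $\nabla$ from the notation. The known examples come from free modules $T$ and $E$.

\begin{theorem}\label{02}
Let $n\geq3$. The simple $n$-Lie algebras over a field $\F$ of characteristic $0$ are, up to isomorphism, the following:
\begin{itemize}
\item[(a)] the vector product algebras of non-degenerate symmetric bilinear forms on $(n+1)$-dimensional spaces over extension fields of $\F$;
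\item[(b)] the algebras $S(\O,T,E)$, $W(\O,T,E)$ and $SW(\O,T,E)$.
\end{itemize}
\end{theorem}

As in \cite{CK1}, after reversing the parity, the bracket of $A$ becomes a commutative product, hence an element $\mu$ of a graded Lie superalgebra $Lie\,A$. In the proofs we try to reach the linearly compact classification of \cite{CK2}. The difficulty is that no compactness is given. We obtain it from the algebra $M$ generated by $L=Lie_0A$, filtered by the powers of $L$.

Evaluating $\mu$ on odd elements of a Grassmann extension of $A$ produces sandwiches, and the theorem of Kostrikin and Zelmanov then shows that the filtration of $M$ does not stop if $\dim A=\infty$ (Sections 3 and 4). The algebra $gr\,M$ satisfies the Pl\"ucker relations, so a point of its spectrum is a subalgebra of codimension $n-1$ in an extension of $A$. This subalgebra rules out the odd part, and it leads to a linearly compact completion of $A$ (Section 5). In Section 6 we recover $\O$, $T$ and $E$ from the completion. For the series $W$ we use a polynomial of Razmyslov \cite{R}; the series $S$, where functions do not act on $A$, needs a different argument.

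Everywhere below $n\geq3$, and $\F$ is an arbitrary field of characteristic 0.

\section{Preliminaries on $n$-Lie superalgebras}

\begin{definition}
An $n$-Lie superalgebra is a vector superspace $A$ with an even anti-commutative $n$-ary bracket, such that all operators $R(a_1\wedge\dots\wedge a_{n-1}):a\mapsto[a_1,\dots,a_{n-1},a]$ are derivations. It is simple if the bracket is non-zero and $0$, $A$ are its only ideals.
\end{definition}

Subspaces of superspaces are assumed to be graded. Formulas are written for even elements. They extend to homogeneous elements by the rule of signs, that is, by applying them to the even part of $A\otimes G$, where $G$ is a Grassmann algebra. For a subspace $X\subset A$ let $L_X=R(\Lambda^{n-1}X)$, and let $L=L_A$. We have
\begin{equation}\label{comm}
[R(\omega),R(\omega')]=R(R(\omega)\omega').
\end{equation}

Recall the generalized TKK construction \cite{CK1,CK2}. Let $\bar A$ be $A$ with reversed parity. The bracket is an element $\mu$ of degree $n-1$ of the universal graded Lie superalgebra $W(\bar A)$, and $Lie\,A$ is the subalgebra generated by $\bar A$ and $\mu$. Then $Lie_0A=L$ and $[L,\mu]=0$, and the ideals of $A$ are the $L$-submodules. We denote by $M_r$ the span of all products of at most $r$ elements of $L$, including 1, and let $M=\bigcup_rM_r$.

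\begin{lemma}\label{ident}
(a) A multilinear expression with two brackets which is alternating in $n+1$ of its variables is zero.

(b) Let $\beta\in\Lambda^{n-2}A$ and $\omega_i=(-1)^{n-i}a_1\wedge\dots\wedge\widehat{a_i}\wedge\dots\wedge a_n$. Then
\begin{equation}\label{P}
R([a_1,\dots,a_n]\wedge\beta)=\sum_iR(\omega_i)R(a_i\wedge\beta)=-\sum_iR(a_i\wedge\beta)R(\omega_i).
\end{equation}
Hence, writing $\{u,v\}=uv+vu$,
\begin{equation}\label{JP}
\sum_i\{R(\omega_i),R(a_i\wedge\beta)\}=0.
\end{equation}
\end{lemma}
\pf By \cite[Theorem 1.3]{FHSW}, the multilinear expressions with two brackets in the free $n$-Lie algebra form the Specht module of shape $(2^{n-1},1)$. This shape has $n$ rows, which gives (a). The first equality in (\ref{P}) says that $R(a_i\wedge\beta)y=(-1)^{n-1}R(\beta\wedge y)a_i$ and that $R(\beta\wedge y)$ is a derivation. The second one is (a) for the alternating sum of $[[a_1,\dots,a_n],y,\beta]$ over $a_1,\dots,a_n,y$. \qed

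\begin{remark}\label{oddbr}\em
In \cite{CK2} odd brackets are allowed as well. They give no simple superalgebras. Indeed, the Filippov identity is $1-\psi=0$, where $\psi$ is an operator on the space of monomials with two brackets, with eigenvalues $1,-2,3,\dots,(-1)^{n-1}n$ \cite[\S2]{FHSW}. For an odd bracket the derivation rule is $1+\psi=0$, so all these monomials vanish.
\end{remark}

Let $A$ be simple, and let $\Gamma$ be the superalgebra of operators supercommuting with $L$. An element of $\Gamma$ can be moved to any argument of a bracket. Since $A=[A,\dots,A]$, the division superalgebra $\Gamma$ is supercommutative, hence it is a purely even field, and the bracket is $\Gamma$-linear. We call $A$ {\em central simple} if $\Gamma=\F$. In this case the density theorem (see \cite{Ra} for superalgebras) says that $M$ can send finitely many linearly independent homogeneous elements to arbitrary elements. In particular, $A\otimes K$ is simple for every extension field $K$.

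We shall use the following two known results.

\begin{lemma}\label{plu}
Let $p$ be a linear map from $\Lambda^rV$ to a commutative algebra, satisfying the Pl\"ucker relations $\sum_i(-1)^ip(v_0\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_r)\,p(v_i\wedge\beta)=0$. Then every product of $k$ values of $p$ is a linear combination of powers $p(\omega)^k$ with decomposable $\omega$.
\end{lemma}
Indeed, one may assume that $\dim V<\infty$, and then the quotient of $S^k(\Lambda^rV)$ by these relations is an irreducible $GL(V)$-module \cite[\S\S7.4, 8.4]{Fu}.

\begin{theorem}[\cite{CK2}]\label{CK}
Over an algebraically closed field of characteristic $0$, the linearly compact $n$-Lie superalgebras with non-zero bracket and without non-trivial closed ideals are $O^n$, $S^n$, $W^n$ and $SW^n$.
\end{theorem}

\section{Examples of simple $n$-Lie algebras}

Let $(\O,T)$ be a simple pair. Then $\O$ is a domain \cite{P}.

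\begin{lemma}\label{full}
Let $V$ be a finitely generated projective $\O$-module and $V'$ a submodule of the same rank. Suppose that $V'$ is stable under a family of operators $u$ on $V$ with $u(gv)=gu(v)+\xi_u(g)v$, where the $\xi_u$ generate the $\O$-module $T$. Then $V'=V$.
\end{lemma}
\pf The annihilator of $V/V'$ is a non-zero $T$-stable ideal. \qed

For example, $T^*=\O\,d\O$. Choose $g_1,\dots,g_m\in\O$ such that the $dg_i$ form a basis of $T^*$ over the field of fractions of $\O$, and let $K$ be the algebraic closure of this field. The dual basis consists of commuting derivations $\p_i$. The Taylor map $g\mapsto\sum_\alpha\p^\alpha(g)x^\alpha/\alpha!$ embeds $\O$ in $\hO$, and its image spans a dense subspace over $K$.

Put $\hat E=\hO$ in cases (S) and (W), and $\hat E=\hO^{\oplus(n-1)}$ in case (SW). Choosing a basis of $\hO\otimes E$, horizontal in case (S), we embed $E$ in $\hat E$ so that $KE$ is dense. The bracket of $E$ becomes the standard bracket of $\hat E$ times an invertible series, and a change of coordinates removes this factor. Hence all our examples are $n$-Lie algebras.

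We need some formulas in $\hat E$. In case (S) the operators $R(\omega)$ are vector fields of divergence zero, and for two such fields
\begin{equation}\label{fS}
\xi(y)=\dv(y\xi),\qquad \xi\xi'(y)=\dv(\xi'(y)\xi).
\end{equation}
In case (W) put $\rho(\xi)=\xi+\lambda\dv\xi$, where $\lambda=-1/m$. Then
\begin{equation}\label{fW}
R(a\wedge g_1a\wedge\dots\wedge g_{m-1}a)=\rho(a^m\Jac(g_1,\dots,g_{m-1},\cdot)),
\end{equation}
and all operators $R(\omega)$ are of the form $\rho(\xi)$. Since $\rho(g\xi)=g\rho(\xi)+\lambda\xi(g)$, we have
\begin{equation}\label{fW2}
\rho(g^2\xi)\rho(\xi)-2\rho(g\xi)^2+\rho(\xi)\rho(g^2\xi)=2\lambda(1-\lambda)\,\xi(g)^2.
\end{equation}
In case (SW), with $\xi=\det(a,a_3,\dots,a_{n-1},y)\p_1$,
\begin{equation}\label{fSW}
[ga,ha,a_3,\dots,a_{n-1},y]=\pm(g\xi(h)-h\xi(g))\,a.
\end{equation}

\begin{proposition}\label{simple}
The algebras $S(\O,T,E)$, $W(\O,T,E)$ and $SW(\O,T,E)$ are simple.
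\end{proposition}
\pf (W) The fields $\xi$ occurring in (\ref{fW}), with $a\in E$ and $g_i\in\O$, generate $T$. Replacing $a$ by $(1+th)a$, $t\in\F$, we see that $\rho(\O\xi)\subset L$. By (\ref{fW2}) and polarization, $M$ contains a non-zero ideal of $\O$. So a non-zero ideal $I$ of $E$ contains a non-zero $\O$-submodule. The largest such submodule is $L$-stable, hence equals $E$ by Lemma \ref{full}.

(SW) Let $y\neq0$ lie in an ideal $I$. Subtracting (\ref{fSW}) for the pair $(g,h)$ from (\ref{fSW}) for the pair $(gh,1)$, we get $\O\,\xi(h)a\subset I$. Here $a$ is any element not proportional to $y$. So the largest submodule of $I$ has rank $n-1$, and Lemma \ref{full} applies again.

(S) Let $E'=[E,\dots,E]$. By (\ref{fS}), $E'\subset\dv(ET)$. Let $I$ be an ideal of $E'$ containing a non-constant series. Then $KE'$ and $KI$ are dense in $S^n$, so there is a non-constant $y=[y_1,\dots,y_n]$ with $y_i\in I$. For $u,u'\in L_E$ we have $uu'y\in I$, because in each term of its expansion some $y_i$ is left untouched, and the other entries lie in $E'$. Fix $b_i\in E$ and write
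$$u(g)=R(gb_1\wedge b_2\wedge\dots\wedge b_{n-1})=gu(1)+\delta(g),\qquad\delta(g)=b_1R(g\wedge b_2\wedge\dots\wedge b_{n-1}).$$
By (\ref{fS}), for $g,h\in\O$,
$$\big(u(g^2h)u(1)-2u(gh)u(g)+u(h)u(g^2)\big)y=-2\dv\big(h\,\delta(g)(y)\,\delta(g)\big).$$
Hence the largest $\O$-submodule $\cV\subset ET$ with $\dv\cV\subset I$ has rank $n$. It is stable under $L_{E'}$. Now $\O L_E$ contains the fields $b_1\cdots b_{n-1}R(g_1\wedge\dots\wedge g_{n-1})$, which generate $T$. The module $\O L_{E'}$ has rank $n$ and is $L_E$-stable, so it equals $T$ by Lemma \ref{full}. By the same lemma $\cV=ET$, and therefore $I=E'$. \qed

\section{Filtrations and a finiteness property}

For a subspace $I$ of an $n$-Lie superalgebra $A$, let $F_r=\{a~|~M_ra\subset I\}$ if $r\geq1$, and $F_r=A$ if $r\leq0$.

\begin{lemma}\label{filt}
We have $[F_{r_1},\dots,F_{r_n}]\subset F_{r_1+\dots+r_n-1}$. Hence a monomial with $q$ brackets, at least $s$ of whose entries lie in $F_1$, belongs to $F_{s-q}$.
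\end{lemma}
\pf We may assume that all $r_i\geq0$ and that $r=\sum r_i-1\geq1$. Let $a_i\in F_{r_i}$. Then $M_r[a_1,\dots,a_n]$ lies in the sum of the spaces $[M_{s_1}a_1,\dots,M_{s_n}a_n]$ with $\sum s_i\leq r$. In each of them $s_i<r_i$ for some $i$, so it lies in $LM_{s_i}a_i\subset I$. \qed

Define multilinear monomials $f_j$ in $n^j$ variables by $f_0(a)=a$ and $f_{j+1}=[f_j,\dots,f_j]$, the $n$ copies of $f_j$ being taken in consecutive groups of variables. Since $n\geq3$, the monomial $f_j$ has at most $n^j/2$ brackets.

\begin{proposition}\label{XY}
A simple $n$-Lie superalgebra $A$ has finite-dimensional subspaces $X\subset Y$ such that: (a) $L_XA=A$; (b) $L_Xa=0$ implies $a=0$; (c) $L_X\subset[L_Y,L_Y]$.
\end{proposition}
\pf Take a finite-dimensional $Z_0$ with $[Z_0,\dots,Z_0]\neq0$. By simplicity $Z_0\subset\Delta_k[Z_0,\dots,Z_0]$, where $k\geq1$ and $\Delta_k$ is the span of the products of at most $k$ elements of some finite-dimensional subspace of $L$. Iterating $j$ times and putting $N=n^j$, we find that $Z_0$ lies in the span of the elements
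$$f_j(w_1z_1,\dots,w_Nz_N),\qquad z_s\in Z_0,\quad w_s\in\Delta_{k_s},\quad\textstyle\sum_sk_s\leq kN/2.$$
At least $3N/4$ of the entries have $k_s\leq2k$, hence lie in $Z=\Delta_{2k}Z_0$. Apply Lemma \ref{filt} to $I=M_1Z$. As $Z\subset F_1$, we get $Z_0\subset F_r$ with $r\geq N/4$. Since $j$ is arbitrary, $A=MZ_0=M_1Z$.

Choose finite-dimensional $X_0\subset X$ with $Z\subset[X_0,\dots,X_0]$ and $X_0\subset[X,\dots,X]$. Then $A=M_1Z\subset L_{X_0}A$, proving (a).

Suppose that $L_Xa=0$, and let $J=\{b~|~R(b\wedge\Lambda^{n-2}A)a=0\}$. The last expression in (\ref{P}) shows that $[X,\dots,X]\subset J$, hence $X_0\subset J$. It then shows that $[X_0,\dots,X_0,A]\subset J$, since each $\omega_i$ has a factor from $X_0$. So $La=0$, and $a=0$.

Finally, (\ref{P}) gives $2R([a_1,\dots,a_n]\wedge\beta)=\sum_i[R(\omega_i),R(a_i\wedge\beta)]$. Hence $L=[L,L]$, and (c) holds for a large enough $Y$. \qed

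\section{The multiplication algebra}

In this section $A$ is an infinite-dimensional central simple $n$-Lie superalgebra, and $X$, $Y$ are as in Proposition \ref{XY}. Our aim is to show that $M\neq M_k$ for all $k$. We first prove that the monomials $f_j$ take many independent values.

\begin{lemma}\label{det}
Let $\cI$ be an ideal of $M$ such that $L_Xw\subset\cI$ implies $w\in\cI$. If $\beta\in\Lambda^{n-2}A$ and $R(Y\wedge\beta)\subset\cI$, then $R(A\wedge\beta)\subset\cI$.
\end{lemma}
\pf Let $w=R(a\wedge\beta)$. By (\ref{JP}) with $a_1,\dots,a_{n-1}\in Y$ and $a_n=a$, the element $w$ anticommutes with $L_Y$ modulo $\cI$. Hence it commutes with $[L_Y,L_Y]$ modulo $\cI$. It thus both commutes and anticommutes with $L_X$, so $L_Xw\subset\cI$. \qed

By a {\em filter} we mean a non-empty family $\cF$ of subspaces of $A$, closed under finite intersections and under passing to larger subspaces, and such that $u^{-1}(V)\in\cF$ for all $V\in\cF$ and all homogeneous $u\in L$. It is {\em proper} if $0\notin\cF$. The symbol $\forall^{\cF}a$ means ``for all homogeneous $a$ in some member of $\cF$''. When such quantifiers are nested, each member may depend on the variables quantified before. For filters $\cF_1,\dots,\cF_n$, the subspaces $V$ such that
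$$\forall^{\cF_n}a_n\ \dots\ \forall^{\cF_1}a_1:\quad[a_1,\dots,a_n]\in V$$
form a filter, since $L$ acts by derivations. We denote it by $[\cF_1,\dots,\cF_n]$.

\begin{lemma}\label{filters}
If $\cF_1,\dots,\cF_n$ are proper, then so is $[\cF_1,\dots,\cF_n]$.
\end{lemma}
\pf The elements of $M$ vanishing on some member of $\cF_1$ form an ideal $\cI$, and $1\notin\cI$. It satisfies the hypothesis of Lemma \ref{det}, by Proposition \ref{XY}(b). For $1\leq j\leq n$ consider the statement
$$(S_j)\qquad\forall^{\cF_j}a_j\ \dots\ \forall^{\cF_2}a_2:\quad R(a_2\wedge\dots\wedge a_j\wedge\Lambda^{n-j}A)\subset\cI.$$
If the lemma fails, then $(S_n)$ holds. On the other hand $(S_1)$ says that $L\subset\cI$, which would give $1\in\cI$. So it suffices to show that $(S_j)$ implies $(S_{j-1})$.

Let $J$ be the subspace of all $b\in A$ such that
$$\forall^{\cF_{j-1}}a_{j-1}\ \dots\ \forall^{\cF_2}a_2:\quad R(a_2\wedge\dots\wedge a_{j-1}\wedge b\wedge\Lambda^{n-j}A)\subset\cI.$$
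By $(S_j)$, $J\in\cF_j$, so $J\neq0$. By (\ref{comm}) and the invariance of filters under $L$, $J$ is an ideal. Hence $J=A$. Since $\dim Y<\infty$, the displayed condition holds for all $b\in Y$ at once. Lemma \ref{det} now gives $(S_{j-1})$. \qed

Write $\forall^*$ for the quantifier defined by the subspaces of finite codimension. Call a multilinear map $f:V_1\times\dots\times V_N\to W$ {\em small} if $\forall^*a_N\dots\forall^*a_1:f(a_1,\dots,a_N)=0$. The next lemma is an iteration of an argument of Amitsur \cite{A}. The spaces in it are not graded.

\begin{lemma}\label{free}
If $f$ is not small, then for every $d$ there are $a_{s,t}\in V_s$, $1\leq t\leq d$, such that the $d^N$ vectors $f(a_{1,t_1},\dots,a_{N,t_N})$ are linearly independent.
\end{lemma}
\pf Use induction on $N$, the case $N=0$ being clear. Let $W'$ be the quotient of $\operatorname{Hom}(V_1,W)$ by the maps of finite rank. The induced map $V_2\times\dots\times V_N\to W'$ is not small. So we can choose the $a_{s,t}$ with $s\geq2$ in such a way that the maps $f(\cdot,a_{2,t_2},\dots,a_{N,t_N})$ are a basis of a space $H$ containing no non-zero map of finite rank.

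Given a finite-dimensional $W_0\subset W$, choose $a\in V_1$ for which the image of $Ha$ in $W/W_0$ has the largest dimension. If $h\in H$ and $ha\in W_0$, then $hb\in Ha+W_0$ for all $b$, since otherwise $a+tb$ would give a larger dimension for a generic $t\in\F$. So $h$ has finite rank, and $h=0$. Thus evaluation at $a$ embeds $H$ in $W/W_0$. This allows us to choose $a_{1,1},\dots,a_{1,d}$ one after another. \qed

\begin{corollary}\label{indep}
For all $j$ and $d$ the conclusion of Lemma \ref{free} holds for $f=f_j$, with homogeneous elements $a_{s,t}\in A$ whose parity depends only on $s$.
\end{corollary}
\pf Let $\cF^0$ be the filter of subspaces of finite codimension, and $\cF^{j+1}=[\cF^j,\dots,\cF^j]$. By induction, $V\in\cF^j$ if and only if $\forall^*a_N\dots\forall^*a_1:f_j(a_1,\dots,a_N)\in V$. By Lemma \ref{filters}, $f_j$ is not small. Hence neither is its restriction to some product of even and odd parts of $A$. \qed

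Now let $G$ be the Grassmann algebra on countably many generators, and $A_G=A\otimes G$. The bracket is commutative on odd elements, so for an odd $x\in A_G$ we may form $x^{[n]}=[x,\dots,x]$. We use Grassmann coefficients to produce sandwiches, as in Zelmanov's work on Lie algebras.

\begin{lemma}\label{sand}
For every $s$ there is $d$ with the following property. If $c_1,\dots,c_s$ are operators of the form $R(x_1^{[n]}\wedge\dots\wedge x_{n-1}^{[n]})$ with odd $x_i\in A_G$, then every product of $d$ of them is zero.
\end{lemma}
\pf Let $c$ be such an operator. It is even. Put $e_i=x_i^{[n]}$ and $Q_i=R(x_i\wedge\dots\wedge x_i)$. Since $2n-2\geq n+1$, Lemma \ref{ident}(a) gives $Q_i^2=0$. By (\ref{P}), $R(e_i\wedge\beta)=\pm nR(x_i\wedge\beta)Q_i$. Hence $cQ_i=0$.

Apply Lemma \ref{filt} to $A_G$ and $I=\ker c$. The element $e_i$ and its images under inner derivations lie in $Q_iA_G\subset I$, so $e_i\in F_1$. Therefore $cA_G\subset F_{n-2}\subset F_1$. This means that $c^2=0$ and $cuc=0$ for all $u\in L\otimes G$.

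Let $U$ be the unital associative algebra with generators $c_1,\dots,c_s$ and relations $c_i^2=c_iuc_i=0$, where $u$ runs over the Lie algebra $\mathfrak s$ generated by the $c_i$. Regard $U$ as a left $\mathfrak s$-module. The Lie algebra $\mathfrak s\ltimes U$ is generated by the $c_i$ and by $1\in U$, and each of these generators $c$ satisfies $(\ad c)^2=0$. A Lie algebra of characteristic 0 with finitely many such generators is nilpotent \cite{KZ}. Hence all long products of the $c_i$ vanish in $U$. \qed

\begin{theorem}\label{unb}
We have $M\neq M_k$ for every $k$.
\end{theorem}
\pf Suppose that $M=M_k$. Choose $j$ with $n^j\geq2k$, and let $N=n^{j+2}$. Given odd $x_1,\dots,x_N\in A_G$, let $C$ be the span of their brackets $[x_{i_1},\dots,x_{i_n}]$. By polarization $C$ is spanned by at most $N^n$ elements $x^{[n]}$. By Lemma \ref{sand}, $L_C^d=0$, where $d$ does not depend on the $x_i$.

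Apply Lemma \ref{filt} to $I=L_CA_G$. We have $[C,\dots,C]\subset F_1$. The element $y=f_{j+2}(x_1,\dots,x_N)$ is a value of $f_j$ on $[C,\dots,C]$, so $y\in F_k$. Thus $My\subset I$.

Take $a_{s,t}$ as in Corollary \ref{indep}, for $f_{j+2}$ and this $d$. Let $x_s=\sum_ta_{s,t}\theta_{s,t}$, where the $\theta_{s,t}$ are monomials in disjoint sets of generators of $G$, of parity opposite to that of $a_{s,t}$. Then
$$y=\sum\pm f_{j+2}(a_{1,t_1},\dots,a_{N,t_N})\,\theta_{1,t_1}\cdots\theta_{N,t_N}.$$
By the density theorem $A\Theta_t\subset My$, where $\Theta_t=\theta_{1,t}\cdots\theta_{N,t}$. So $A_G\Theta_t\subset L_CA_G$ for $t=1,\dots,d$. It follows that $A_G\Theta_1\cdots\Theta_d\subset L_C^dA_G=0$, whereas $\Theta_1\cdots\Theta_d\neq0$. \qed

\section{Subalgebras of finite codimension}

We keep the assumptions of Section 4.

\begin{lemma}\label{point}
There exist an algebraically closed field $K\supset\F$, an $n$-Lie superalgebra $D\supset A$ over $K$ with $D=L_XD$, and a subspace $B\subset D$ of codimension $n-1$, such that
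\begin{equation}\label{B}
D_{\1}\subset B,\qquad[B,B,B,D,\dots,D]\subset B.
\end{equation}
If $A_{\1}=0$, we can take $D_{\1}=0$.
\end{lemma}
\pf If $A_{\1}=0$, replace $G$ by $\F$ in this proof. The algebra $P=\bigoplus_kM_k/M_{k-1}$ is supercommutative and is generated by $P_1$. All $P_k$ are non-zero, by Theorem \ref{unb}. Let $p(\omega)\in P_1\otimes G$ be the class of $R(\omega)$, for $\omega\in\Lambda^{n-1}A_G$. By (\ref{JP}), $p$ satisfies the Pl\"ucker relations. By Lemma \ref{plu}, for each $k$ there is a wedge product $\omega_k$ of even elements of $A_G$ with $p(\omega_k)^k\neq0$.

The element $(p(\omega_k))_k$ of the direct product $(P\otimes G)^{\mathbb N}$ is not nilpotent. So there is a homomorphism $\chi$ from this product to an algebraically closed field $K$ which does not vanish on it. Let $D=(A_G)^{\mathbb N}\otimes_\F K$, with $A$ embedded diagonally. Since $\dim L_X<\infty$, we have $D=L_XD$.

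Applying $p$ in each component and then $\chi$, we get an even $(n-1)$-form $\phi$ on $D$. It satisfies the Pl\"ucker relations, and $\phi(e_1\wedge\dots\wedge e_{n-1})=1$ for some even $e_i\in D$. Let $\alpha_i(a)$ be the value of $\phi$ when $e_i$ is replaced by $a$. The relations give $\phi(a\wedge\beta)=\sum_i\alpha_i(a)\phi(e_i\wedge\beta)$, so $\phi=\alpha_1\wedge\dots\wedge\alpha_{n-1}$. Let $B$ be the common kernel of the even functionals $\alpha_i$.

By (\ref{comm}), $\phi(R(\omega)\omega')=-\phi(R(\omega')\omega)$. Take $b_1,b_2,b_3\in B$ and
$$\omega=b_1\wedge b_2\wedge a_3\wedge\dots\wedge a_{n-1},\qquad\omega'=b_3\wedge e_1\wedge\dots\wedge\widehat{e_i}\wedge\dots\wedge e_{n-1}.$$
Every term of $R(\omega')\omega$ keeps a factor from $B$. So $0=\phi(R(\omega)\omega')=\pm\alpha_i(R(\omega)b_3)$, proving (\ref{B}). \qed

\begin{lemma}\label{xi}
Let $D$ and $B$ be as in Lemma \ref{point}.

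(a) The ideal $D_{\1}+[D_{\1},D,\dots,D]$ is different from $D$.

(b) If $D_{\1}=0$, there is a non-zero $\xi\in D^*$ such that $\dim\xi L_D<\infty$.
\end{lemma}
\pf Let $V=D/B$. By (\ref{B}), for $b,b'\in B$ the bracket $[b,b',\cdot,\dots,\cdot]$ induces a map $\sigma(b,b'):\Lambda^{n-2}V\to V$. Using a volume form on $V$, we view any map $\tau:\Lambda^{n-2}V\to V$ as a bilinear form on $V^*$. For $\gamma=v_1\wedge\dots\wedge v_{n-3}\neq0$, let $\tau_\gamma$ be the endomorphism $v\mapsto\tau(\gamma\wedge v)$ of the plane $V/\langle v_1,\dots,v_{n-3}\rangle$. If $\xi,\eta$ is a basis of the dual plane, then, up to a scalar,
$$\tau_\gamma=\begin{pmatrix}\tau(\xi,\eta)&-\tau(\xi,\xi)\\ \tau(\eta,\eta)&-\tau(\eta,\xi)\end{pmatrix}.$$
So if all $\tau_\gamma$ are nilpotent, then $\tau$ is symmetric of rank at most 1. A linear space of such forms has dimension at most 1. Since $\dim V\geq2$, we obtain:

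\smallskip\noindent
$(*)$ If $\Sigma$ is a linear space of maps $\tau$ for which all $\tau_\gamma$ are nilpotent, then some non-zero $\xi\in V^*$ vanishes on the images of all $\tau\in\Sigma$.

\smallskip
Lift the $v_i$ to even elements of $D$ and put $r(b,b')=R(\gamma\wedge b\wedge b')$. This operator preserves $B$ and induces $\pm\sigma(b,b')_\gamma$ on the plane, with a fixed sign. Apply (\ref{JP}) to the elements $v_1,\dots,v_{n-3},b_1,b_2,b_3$ and to $\beta=\gamma\wedge b_4$. If all $b_i$ have the same parity, we get
\begin{equation}\label{cyc}
\{r(b_1,b_2),r(b_3,b_4)\}+\{r(b_2,b_3),r(b_1,b_4)\}+\{r(b_3,b_1),r(b_2,b_4)\}=0.
\end{equation}

(a) For odd $x,y$ put $Q=r(x,x)$, $Q'=r(y,y)$ and $H=r(x,y)$. By (\ref{cyc}),
$$Q^2=Q'^2=0,\qquad\{Q',H\}=0,\qquad\{Q,Q'\}=-4H^2.$$
Let $e=Qx$. By (\ref{P}), $r(e,y)=\pm3QH$, and by (\ref{cyc}) this operator anticommutes with $Q'$. Hence $(Q'Q-QQ')H=0$. Multiplying by $H$ on the right, we get $(Q'Q)^2=(QQ')^2$, so $(QQ')^3=0$.

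Thus, on the plane, $Q$ and $QQ'$ have trace zero. Let $\Sigma$ be the span of all $\sigma(x,x)$ with odd $x$. For $\tau\in\Sigma$, both $\tau_\gamma$ and $\tau_\gamma^2$ have trace zero, so $\tau_\gamma$ is nilpotent. By $(*)$, a non-zero functional vanishes on $D_{\1}+[D_{\1},D_{\1},D,\dots,D]$. By parity this space equals $D_{\1}+[D_{\1},D,\dots,D]$. It is an ideal, since it is stable under even derivations, and odd inner derivations map the even part into $D_{\1}$ and $D_{\1}$ into $[D_{\1},D,\dots,D]$.

(b) Choose $B'\subset B$ of finite codimension so that the span $\Sigma$ of $\sigma(B',B')$ has the least dimension. Fix $b_3,b_4\in B'$. The elements $b\in B'$ with $\sigma(b,b_3)=0$ form a subspace $B''$ of finite codimension, and $\sigma(B'',B'')$ still spans $\Sigma$. Taking $b_1,b_2\in B''$ in (\ref{cyc}), we find that $\{\tau_\gamma,\tau'_\gamma\}=0$ for all $\tau,\tau'\in\Sigma$. By $(*)$, some $\xi\neq0$ vanishes on $[B',B',D,\dots,D]$. As $B'$ has finite codimension, so has the radical of the form $\xi([a_1,\dots,a_n])$. This radical is the annihilator of $\xi L_D$. \qed

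\begin{proposition}\label{even}
The odd part of $A$ is zero.
\end{proposition}
\pf Otherwise the ideal $A_{\1}+[A_{\1},A,\dots,A]$ equals $A$. Then the ideal in Lemma \ref{xi}(a) contains $X$, hence contains $L_XD=D$. \qed

\begin{proposition}\label{dense}
The algebra $A\otimes K$ is isomorphic to a dense subalgebra of $S^n$, $W^n$ or $SW^n$.
\end{proposition}
\pf The functionals $\xi\in D^*$ with $\dim\xi L_D<\infty$ form an $L_D$-module, since $\xi uL_D\subset\xi L_D+\xi L_Du$. It is non-zero by Lemma \ref{xi}(b). If it vanished on $A$, it would vanish on $[A,D,\dots,D]\supset L_XD=D$. So, after replacing $A$ by $A\otimes K$, we have a non-zero $\xi\in A^*$ with $\dim\xi L<\infty$.

Let $U=\xi M$ and $U_r=\xi M_r$. For $\eta\in U$ the space $\eta L$ is finite-dimensional, and the form $\eta([a_1,\dots,a_n])$ lies in $\Lambda^n(\eta L)$. Hence the dual of any submodule $U'\subset U$ is a linearly compact $n$-Lie algebra, in which the image of $A$ is dense. Its closed ideals are the annihilators of the submodules of $U'$. If $U'$ is irreducible, then $A$ embeds in $U'^*$, and Theorem \ref{CK} finishes the proof. To find such a $U'$ we adapt an argument of Guillemin \cite{G}.

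Let $\hat L$ be the Lie algebra of inner derivations of $U^*$. By density, $\eta\hat L=\eta L$ for $\eta\in U$. The subalgebra $\mathfrak l=\{u\in\hat L~|~\xi u=0\}$ has finite codimension and, by induction on $r$, preserves each $U_r$. If $u_1,\dots,u_s$ is a basis of $\hat L$ modulo $\mathfrak l$, then $gr\,U$ is a cyclic $K[u_1,\dots,u_s]$-module. Its elements killed by all $u_i$ therefore have degree at most $r_0$, for some $r_0\geq1$.

Suppose that a submodule $U'$ meets $U_{r_0}$ trivially. Then $U^*=U'^\perp+U_1^\perp$, and $U_1^\perp$ lies in the radical of $\xi([a_1,\dots,a_n])$. So we can change the $u_i$ modulo $\mathfrak l$ so that they lie in $R(\Lambda^{n-1}U'^\perp)$. Then $U'u_i=0$, because $U'^\perp$ is an ideal. Looking at leading terms, we get $U'\subset U_{r_0}$, hence $U'=0$.

Thus every non-zero submodule meets the finite-dimensional space $U_{r_0}$. Such an intersection of least dimension generates an irreducible submodule. \qed

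\section{The algebra of functions}

Let $A$ be a central simple $n$-Lie algebra such that $A\otimes K$ is a dense subalgebra of $S^n$, $W^n$ or $SW^n$. We refer to these as cases (S), (W) and (SW). In case (S) let $\tilde A\subset\hO$ be the $\F$-span of the Jacobians of elements of $A$; it maps onto $A$. In the other cases let $\tilde A=A$.

We regard $L$ and $M$ as algebras of differential operators on $\hat E$, preserving $\tilde A$. Let $\pi(u)$ be the vector field which is the symbol of $u\in L$. The space $K\pi(L)$ is dense in the Lie algebra of divergence-free fields in case (S), and in the Lie algebra $\hat T$ of all fields otherwise.

\begin{lemma}\label{centre}
Let $\cE$ be an $\F$-algebra of $l\times l$ matrices over $\hO$, whose values at the origin span all matrices over $K$. Suppose that the closure of $K\cE$ contains a non-zero element $e$ vanishing at the origin. Then $\cE$ contains a non-constant scalar matrix.
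\end{lemma}
\pf Let $c$ be a multilinear central polynomial for $l\times l$ matrices, with integer coefficients \cite{Ro}. Over the field of fractions of $\hO$, the space $\cE$ spans all matrices, and hence so does $\cE e\cE$. So $c(e_1ee_2,e_3,e_4,\dots)\neq0$ for some $e_i\in\cE$. This scalar vanishes at the origin, so it is not constant. By linearity and continuity, the same is true with $e$ replaced by some element of $\cE$. \qed

\begin{proposition}\label{cond}
There is a unital $\F$-subalgebra $\O\subset\hO$, stable under $\pi(L)$ and not contained in $K$, such that $\O A=A$ in cases (W) and (SW), while in case (S)
\begin{equation}\label{condS}
\dv(g\,\xi(a)\,\xi)\in\tilde A\qquad\mbox{for all }g\in\O,\ \xi\in L,\ a\in\tilde A.
\end{equation}
\end{proposition}
\pf In cases (W) and (SW) we take $\O=M\cap\hO$, and we only have to show that $\O\not\subset K$.

(W) Razmyslov \cite{R} constructed a multilinear associative polynomial $f$ with the following property: for vector fields $\xi_i$ in $m$ variables, the operator $f(\ad\xi_1,\ad\xi_2,\dots)$ is multiplication by a function, and these functions span the algebra of all functions. Its coefficients may be taken rational. By density, there is a non-constant $g$ with $g\pi(L)\subset\pi(L)$. By (\ref{fW2}), $\xi(g)^2\in M$ for all $\xi\in\pi(L)$. By density again, not all $\xi(g)$ are constant.

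(SW) Let $\cE$ consist of the $\hO$-linear operators in $M$. Vector fields on the line satisfy the standard identity of degree five. So $\cE$ contains the elements
$$\textstyle\sum_\sigma\operatorname{sign}(\sigma)\,(\ad u_{\sigma(1)})\cdots(\ad u_{\sigma(4)})\,u_5,\qquad u_i\in L.$$
By (\ref{fSW}), the inner derivations of $SW^n$ include $\p_1$ and the matrices $gE_{ij}$, $i\neq j$. Put $h=[E_{ij},E_{ji}]$ and $(u_1,\dots,u_5)=(\p_1,\,x_1h,\,E_{ij},\,E_{ji},\,gE_{ij})$. The displayed sum is then $2(\ad h)^2u_5=8gE_{ij}$. Hence all $gE_{ij}$ lie in the closure of $K\cE$, and Lemma \ref{centre} applies.

(S) For a matrix $s$ over $\hO$ put $\p s\p=\sum_{r,t}\p_r\circ s^{rt}\circ\p_t$. Let $\Sigma$ be the space of symmetric tensors $s\in S^2\hat T$ with $\p s\p\in M$. It is stable under $L$ and contains $\xi^2$ for all $\xi\in L$. The algebra $M$ is stable under the formal adjoint. So if $\p s\p\in M$ for some matrix $s$, then the symmetric part of $s$ lies in $\Sigma$. We take $\O=\{g\in\hO~|~g\Sigma\subset\Sigma\}$. Then (\ref{condS}) holds, and it remains to prove that $\O\not\subset K$.

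{\em Step 1.} For $\beta\in\Lambda^{n-2}A$ write $R(\beta\wedge a)=\sum_{p,r}\epsilon_\beta^{pr}\,\p_p(a)\,\p_r$, where $\epsilon_\beta$ is a skew-symmetric matrix. Fix a finite-dimensional $Z\subset A$ whose 3-jets at the origin span all 3-jets modulo constants. Over $\hO$, the $\epsilon_\beta$ with $\beta\in\Lambda^{n-2}Z$ span all skew-symmetric matrices, and $L_Z$ spans $\hat T$.

Let $\Phi=\sum_ia_i\otimes b_i$ be a non-zero element of $A\otimes_\F A$. The series $\sum_i\p_pa_i(x)\,\p_qb_i(x+z)$ are not all zero, since $A\otimes K$ embeds in $S^n$. Let $k=k(\Phi)$ be the lowest degree in $z$ which occurs in them, and let $P_{pq}$ be their components of degree $k$.

Suppose that $w\in M$ has order at most $k$, and let $\sigma$ be its symbol of order $k$. Then $\sum_i\p_p(a_i)\circ w\circ\p_q(b_i)$ is multiplication by $\sigma(\p_z)P_{pq}$. As the fields in $L$ have divergence zero, it follows that
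\begin{equation}\label{lower}
\sum_iR(\beta\wedge a_i)\,w\,R(\beta'\wedge b_i)=\p s\p,\qquad s^{rt}=\sum_{p,q}\epsilon_\beta^{pr}\epsilon_{\beta'}^{qt}\,\sigma(\p_z)P_{pq}.
\end{equation}
The symmetric part of $s$ is non-zero for some $w\in L_Z^k$ and some $\beta,\beta'\in\Lambda^{n-2}Z$. Indeed, we can choose $w$ so that the bilinear form $\sigma(\p_z)P$ is non-zero. Since $n\geq3$, it is non-zero on some hyperplane $\zeta^\perp$, and this hyperplane is spanned by the vectors $\epsilon_\beta\zeta$.

{\em Step 2.} We claim that $k(\Phi)\geq3$ for some $\Phi\neq0$. Suppose not. Apply the left side of (\ref{lower}) to $y$, letting $\beta$, $\beta'$, $w$, $y$ run over bases of $\Lambda^{n-2}Z$, $\Lambda^{n-2}Z$, $\F+L_Z+L_Z^2$ and $Z$. This defines a linear map $A\otimes A\to A^{\oplus c}$ for some $c$. It is injective by Step 1, because a non-zero operator $\p s\p$ cannot map $Z$ to the constants.

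Take $C_0\supset Z$ of finite dimension at least $2c$, and let $C_r$ be the span of the monomials in $C_0$ with at most $r$ brackets. Then $(\dim C_r)^2\leq c\dim C_{2r+4}$. Iterating, we get $\dim C_r\geq2^{2^j}$ for $r=2^{j+2}$.

On the other hand, $C_r$ lies in the span of $C_0$ and of the products of derivatives $\p^\alpha y$, $\alpha\neq0$, of total order at most $nr$, where $y$ runs over a basis of $C_0$. The number of these products is $e^{o(r)}$, since $\prod_{\alpha\neq0}(1-t^{|\alpha|})^{-1}$ converges for $|t|<1$. This is a contradiction.

{\em Step 3.} Fix $\Phi$ with $k\geq3$. Let $\cE$ be the algebra of $\hO$-linear endomorphisms of $S^2\hat T$ preserving $\Sigma$, so that $\O$ is the set of its scalar elements. For $s_0\in\Sigma$ and $\eta_i\in L$, apply (\ref{lower}) to $w=(\p s_0\p)\,\eta_1\cdots\eta_{k-2}$, and symmetrize $s$. The result lies in $\Sigma$, and it is $\hO$-linear in $s_0$ and in $\eta_1$. So we obtain elements $\tau(\eta_1)\in\cE$, which are not all zero for a suitable choice of $\beta,\beta',\eta_2,\dots,\eta_{k-2}$.

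The closure $\bar\cE$ of $K\cE$ contains $\tau(\eta)$ for every divergence-free $\eta$. The fields $\eta$ of this kind which vanish at the origin span $\hat T$ over the field of fractions. So $\bar\cE$ contains a non-zero element vanishing at the origin.

The algebra $\bar\cE$ is stable under all divergence-free fields. Hence its values at the origin form a unital $sl_n$-stable subalgebra $\cE_0\subset\End S^2K^n$, and all Taylor coefficients of elements of $\cE$ lie in $\cE_0$. If $\cE_0=K$, then $\cE=\O$, and we are done. Otherwise $\cE_0$ contains a non-scalar highest weight vector. Up to a factor this is $e$ or $e^2$, where $e$ is the highest root vector of $sl_n$ acting on $S^2K^n$. So $\cE_0$ contains the operator $e^2$, which has rank one. Its $SL_n$-conjugates generate $\End S^2K^n$, because $S^2K^n$ is irreducible. Now Lemma \ref{centre} applies. \qed

\begin{proposition}\label{model}
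Let $T=\O\pi(L)$ and $E=\O\tilde A$. Then $(\O,T)$ is a simple pair of rank $m$, and $A$ is isomorphic to $S(\O,T,E)$, $W(\O,T,E)$ or $SW(\O,T,E)$, according to the case.
\end{proposition}
\pf The closure of $K\O$ is a subalgebra, different from $K$ and stable under all divergence-free fields. So it equals $\hO$. Below, ``stable'' means $\pi(L)$-stable.

{\em Step 1.} We show that $E=\a E$ for every non-zero stable ideal $\a\subset\O$. In cases (W) and (SW) this holds because $\a A$ is an ideal of $A$.

In case (S) let $\cV$ be the $\O$-span of the fields $\xi(a)\xi$, with $\xi\in L$ and $a\in\tilde A$. By (\ref{condS}), $\dv(\a\cV)$ is an $L$-stable subspace of $\tilde A$. It contains a non-constant series, since $K\O$ is dense. So it maps onto $A$, and since $\tilde A=L\tilde A$, we get
\begin{equation}\label{divV}
\tilde A=\dv(\a\cV).
\end{equation}
As $\dv(g\xi(a)\xi)=\xi(g\xi(a))\in\a E$ for $g\in\a$, the claim follows.

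{\em Step 2.} Let $\mathcal J$ be the $\O$-span of the Jacobians of elements of $\O$. Let $\mathcal N$ be the $\O$-span of the products $a_1\cdots a_{n-1}$ in cases (S) and (W), and of the determinants $\det(a_1,\dots,a_{n-1})$ in case (SW), where $a_i\in E$. Then $\dd=\mathcal N\mathcal J$ is a non-zero stable ideal of $\O$. Indeed, it is generated by the following elements of $\O$, whose span is stable:
\begin{align*}
\mbox{(S)}\quad&\Jac(b_1,\dots,b_n)^{n-1}\Jac(g_1,\dots,g_n)=\pm\det\big(R(b_1\wedge\dots\wedge\widehat{b_i}\wedge\dots\wedge b_n)g_j\big);\\
\mbox{(W)}\quad&a^m\Jac(g_1,\dots,g_m)=\pi(R(a\wedge g_1a\wedge\dots\wedge g_{m-1}a))g_m;\\
\mbox{(SW)}\quad&\det(a_1,\dots,a_{n-1})\,\p_1g=\pi(R(a_1\wedge\dots\wedge a_{n-1}))g.
\end{align*}
In case (S) we used Lemma \ref{plu} for the map $\Jac:\Lambda^nA\to\hO$.

By Step 1, $\dd=\a\dd\subset\a$ for every non-zero stable ideal $\a$. If $\mathfrak b$ is a non-zero stable ideal of the ring $\dd$, then $\mathfrak b\supset\dd\mathfrak b\supset\dd$. So $\dd$ is a differentiably simple commutative ring. Such a ring has an identity element, by a theorem of Posner \cite{P}. Hence $\dd=\O$, and $\O$ has no non-trivial stable ideals.

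{\em Step 3.} The determinants $\delta=\det(\xi_i(g_j))$, with $\xi_i\in\pi(L)$ and $g_j\in\O$, generate a non-zero stable ideal, hence all of $\O$. If $\delta\neq0$ and a field $\xi\in\hat T$ preserves $\O$, then $\delta\xi\in\bigoplus_i\O\xi_i$ by Cramer's rule. So $T$ consists of all fields preserving $\O$, and it is finitely generated and locally free of rank $m$. Thus $(\O,T)$ is a simple pair, and $\Lambda^mT^*=\mathcal J\,dx_1\wedge\dots\wedge dx_m$.

In cases (S) and (W), the equality $E^{n-1}\mathcal J=\O$ shows that $E$ is invertible, and it provides $\nu$. In case (SW), $\mathcal N$ is invertible, so it is locally generated by one determinant. By Cramer's rule the columns of this determinant are a local basis of $E$. So $E$ is projective of rank $n-1$, and $\nu=\det(\cdot)\p_1$ maps $\Lambda^{n-1}E$ isomorphically onto $T$.

In all cases $\hO\otimes E=\hat E$. In cases (W) and (SW) we have $A=E$, and its bracket is the one given in the introduction, because that formula does not depend on the connection.

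In case (S) the action of $T$ on $E\subset\hO$ is a flat connection. The module $\cV\subset ET$ is $L$-stable and has rank $n$, so $\cV=ET$ by Lemma \ref{full}. For $b_i\in E$ the field $R(b_1\wedge\dots\wedge b_{n-1})$ lies in $T$, since $db_i\in ET^*$ and $E^{n-1}\mathcal J=\O$. By (\ref{fS}) and (\ref{divV}),
$$\tilde A\subset[E,\dots,E]\subset\dv(ET)=\tilde A.$$
Hence $A=\tilde A/(\tilde A\cap K)=S(\O,T,E)$. \qed

\section{Proofs of Theorems \ref{01} and \ref{02} and a corollary}

{\bf Proof of Theorem \ref{01}.} Replacing $\F$ by $\Gamma$, we may assume that $A$ is central simple. If $\dim A=\infty$, apply Proposition \ref{even}. If $\dim A<\infty$, then over the algebraic closure of $\F$ the superalgebra $A$ becomes isomorphic to $O^n$, by Theorem \ref{CK}. \qed

\noindent
{\bf Proof of Theorem \ref{02}.} The algebras in (a) are simple, being forms of $O^n$, and those in (b) are simple by Proposition \ref{simple}.

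Conversely, let $A$ be simple. A simple pair over $\Gamma$ is also a simple pair over $\F$, so we may again assume that $A$ is central simple. If $\dim A=\infty$, apply Propositions \ref{dense} and \ref{model}. If $\dim A<\infty$, then $A$ is a form of $O^n$. Fix a volume form $v$ on $A$. There is a unique bilinear form with $([a_1,\dots,a_n]\,|\,a)=v(a_1,\dots,a_n,a)$. It is symmetric and non-degenerate, since it is so over the algebraic closure. So $A$ is its vector product algebra. \qed

The generalized TKK construction translates Theorem \ref{01} into a statement on graded Lie superalgebras, with no restriction on the size of their components.

\begin{corollary}
Let $\mathfrak g$ be a transitive $\mathbb Z$-graded Lie superalgebra of depth $1$, generated by $\mathfrak g_{-1}$ and a non-zero homogeneous element $\mu\in\mathfrak g_{n-1}$, where $n\geq3$. If $[\mathfrak g_0,\mu]=0$ and the $\mathfrak g_0$-module $\mathfrak g_{-1}$ is irreducible, then $\mathfrak g_{-1}$ is purely odd.
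\end{corollary}
\pf By \cite[Proposition 2.4]{CK2}, $\mu$ defines a simple $n$-Lie superalgebra structure on $\mathfrak g_{-1}$ with reversed parity. The bracket is even by Remark \ref{oddbr}, and Theorem \ref{01} applies. \qed

\end{document}
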